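\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\pf}{\varphi}
\newcommand{\Div}{\nabla\cdot}
\newcommand{\eps}{\bm\varepsilon}
\newcommand{\bu}{\bm u}
\newcommand{\bsig}{\bm\sigma}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Existence, uniqueness and non-uniqueness for the Cahn-Hilliard-Biot model with phase-dependent material parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cahn-Hilliard-Biot model when every material parameter depends on the phase-field. We show that global weak solutions exist in two and three dimensions without any viscoelastic regularization. On smooth planar domains they are unique and depend continuously on the data, provided that the initial fluid content satisfies $\log^{1/2}(e-\Delta)\theta_0\in L^2$. The exponent $1/2$ is sharp: there is a datum that satisfies the condition with every smaller exponent and gives rise to a continuum of solutions, with smooth material laws and no forcing. In three dimensions the same happens for a datum in $H^s$ for all $s<1/2$. Thus the full model is solvable, but not well-posed, in its energy class.
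\end{abstract}

\noindent\textit{Keywords:} Cahn-Hilliard, poroelasticity, weak solutions, uniqueness, non-uniqueness, gradient flows

\section{Introduction}

A growing tumor is an example of a fluid-filled porous solid whose composition changes over time. Its stiffness, permeability and storage capacity change with the composition, and stress and pore pressure in turn affect how the phases evolve. The Cahn-Hilliard-Biot model of Storvik, Both, Nordbotten and Radu \cite{SBNR} describes this feedback as a generalized gradient flow that couples the Cahn-Hilliard equation to quasi-static poroelasticity.

The aim of this work is to decide whether that model is well-posed as it was proposed, with phase-dependent parameters and no added viscosity. The obstacle is that the chemical potential is quadratic in the strain and the fluid content, which the energy controls only in $L^2$.

Riethm\"uller, Storvik, Both and Radu \cite{RSBR} proved existence of weak solutions for a constant Biot modulus $M$ and a constant Biot-Willis coefficient $\alpha$, after adding secondary consolidation. They proved uniqueness for constant material parameters, and proposed the relaxation of these assumptions as a problem. Fritz \cite{Fritz} works without viscosity, with a Biot-Willis coefficient that is a given function of position. The most general global result known to us is due to Abels, Garcke and Haselb\"ock \cite{AGH}. They allow all parameters to depend on the phase-field, but require Kelvin-Voigt viscosity, and they leave uniqueness open. Short-time well-posedness of more regular solutions, with or without viscosity, is shown in \cite{AH}. Among the subsystems, the Cahn-Larch\'e equations were solved by Garcke \cite{Garcke}, with uniqueness for a constant stiffness tensor. Uniqueness for the planar Cahn-Hilliard equation with variable mobility is a recent theorem of Conti, Galimberti, Gatti and Giorgini \cite{CGGG}.

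We prove three results.
\begin{itemize}
\item Weak solutions exist globally for $d=2,3$, with all parameters phase-dependent, with or without secondary consolidation (Theorem~\ref{thm:ex}).
\item For $d=2$ and no viscosity, the weak solution is unique and depends continuously on the data if $\log^{1/2}(e-\Delta)\theta_0\in L^2$ (Theorem~\ref{thm:cd}). This covers $\theta_0\in H^s$ for every $s>0$. All parameters may depend on the phase-field, and no smallness or extra regularity of the solutions is assumed.
\item Uniqueness fails for finite-energy data when $d=2$ and when $d=3$. For $d=2$ the exponent $1/2$ cannot be lowered (Theorem~\ref{thm:non}).
\end{itemize}
The failure comes from a mismatch of time scales. At time $t$, Darcy flow has smoothed the fluid content on the length $\sqrt t$. On that length the Cahn-Hilliard equation acts at the rate $t^{-2}$, which is not integrable at $t=0$.

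Several of our tools are borrowed. The existence proof uses time-discrete minimization and monotonicity as in \cite{Garcke}, and pairs compactness in time with regularity in space as in \cite{AL}. A related minimization scheme is used for numerical purposes in \cite{RS}. The uniqueness proof uses the mobility-weighted dual norm of \cite{BB,CGGG} and Gr\"oger's perturbation argument for maximal regularity \cite{Groger}. The idea of turning an instability at the initial time into non-uniqueness comes from the Navier-Stokes equations \cite{JS,ABC}. We produce the unstable solution with an invariant cone, a device from the theory of inertial manifolds \cite{MPS}.

Section~\ref{sec:model} fixes the model and the notion of solution. Sections~\ref{sec:ex}, \ref{sec:cd} and \ref{sec:non} treat existence, continuous dependence and non-uniqueness. Section~\ref{sec:end} lists what remains open.

\section{The model and its variational formulation}\label{sec:model}

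Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain and let $0<T<\infty$. The unknowns are the phase-field $\pf$, the chemical potential $\mu$, the displacement $\bu$ and the volumetric fluid content $\theta$.

\subsection{The free energy}
We collect the symmetric gradient of $\bu$ and the fluid content in $z=(\eps(\bu),\theta)$. The free energy is
\begin{gather*}
\mathcal E(\pf,\bu,\theta)=\int_\Omega\tfrac12|\nabla\pf|^2+\Psi(\pf)+W(\pf,z)\,dx,\\
W(s,\eps,\theta)=\tfrac12(\eps-\mathcal T(s)):\mathbb C(s)(\eps-\mathcal T(s))+\tfrac12M(s)\big(\theta-\alpha(s)\operatorname{tr}\eps\big)^2 .
\end{gather*}
Here $\mathbb C$ is the stiffness tensor and $\mathcal T$ is the eigenstrain. The two interfacial constants of \cite{RSBR} have been removed by rescaling the energy and $\Psi$. The derivative $W_z(\pf,z)=(\bsig,p)$ consists of the stress and the pore pressure,
\[
\bsig=\mathbb C(\pf)(\eps(\bu)-\mathcal T(\pf))-\alpha(\pf)p\bm I,\qquad p=M(\pf)(\theta-\alpha(\pf)\Div\bu).
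\]

\subsection{System of equations}
With mobility $m$, permeability $\kappa$ and a secondary consolidation coefficient $\eta\ge0$, the system reads
\begin{align*}
\partial_t\pf-\Div(m(\pf)\nabla\mu)&=R,&\mu&=-\Delta\pf+\Psi'(\pf)+W_s(\pf,z),\\
\partial_t\theta-\Div(\kappa(\pf)\nabla p)&=S,&-\Div\big(\eta\,\partial_t(\Div\bu)\bm I+\bsig\big)&=\bm f .
\end{align*}
On $\partial\Omega$ we impose $\bu=0$ and $\partial_n\pf=\partial_n\mu=\partial_np=0$. The original model of \cite{SBNR} is the case $\eta=0$.

\subsection{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $v^\Omega$ for the mean of $v$. Let $V=H^1(\Omega)$, let $A=-\Delta$ with Neumann conditions, and let $G=(1+A)^{-1}$, so that $\|v\|_{V'}^2=\langle v,Gv\rangle$. The relation $a\lesssim b$ means $a\le Cb$.

Let $\Pi_k$ be the spectral projection of $A$ onto $[0,k^2]$. For $\beta>0$ we define
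\[
\mathcal H^\beta=\{v\in L^2(\Omega):\log^\beta(e+A)v\in L^2(\Omega)\}.
\]
This space contains $H^s(\Omega)$ for every $s>0$. Expanding in eigenfunctions and using Fubini's theorem, we find for $v\in L^2$ that
\begin{equation}\label{eq:log}
v\in\mathcal H^\beta\quad\Longleftrightarrow\quad\int_2^\infty\|v-\Pi_kv\|^2(\log k)^{2\beta-1}\,\frac{dk}{k}<\infty .
\end{equation}

\subsection{Variational equations}
\begin{definition}[Weak solution]\label{def:weak}
A weak solution is a quadruple $(\pf,\mu,\bu,\theta)$ with
\begin{gather*}
\pf\in L^\infty(0,T;V)\cap H^1(0,T;V'),\qquad\Psi(\pf)\in L^\infty(0,T;L^1),\qquad\mu,p\in L^2(0,T;V),\\
\bu\in L^\infty(0,T;\bm H^1_0),\qquad\sqrt\eta\,\partial_t\Div\bu\in L^2(0,T;L^2),\qquad\theta\in L^\infty(0,T;L^2)\cap H^1(0,T;V'),
\end{gather*}
such that $\pf(0)=\pf_0$, $\theta(0)=\theta_0$, $\Div\bu(0)=\Div\bu_0$ if $\eta>0$, and for a.e.\ $t$
\begin{subequations}\label{eq:weak}
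\begin{align}
\langle\partial_t\pf,\xi\rangle+(m(\pf)\nabla\mu,\nabla\xi)&=(R,\xi)&&\forall\xi\in V,\label{eq:w1}\\
(\nabla\pf,\nabla\xi)+\int_\Omega\big(\Psi'(\pf)+W_s(\pf,z)\big)\xi\,dx&=(\mu,\xi)&&\forall\xi\in V\cap L^\infty,\label{eq:w2}\\
\eta(\partial_t\Div\bu,\Div\bm\xi)+(\bsig,\nabla\bm\xi)&=\langle\bm f,\bm\xi\rangle&&\forall\bm\xi\in\bm H^1_0,\label{eq:w3}\\
\langle\partial_t\theta,\xi\rangle+(\kappa(\pf)\nabla p,\nabla\xi)&=(S,\xi)&&\forall\xi\in V.\label{eq:w4}
\end{align}
\end{subequations}
We call the sum of the norms listed above the \emph{energy norm} of the solution.
\end{definition}

\begin{remark}[Mixed formulation]
The flux $\bm q=-\kappa(\pf)\nabla p$ satisfies $(\kappa(\pf)^{-1}\bm q,\bm\xi)=(p,\Div\bm\xi)$ for all $\bm\xi\in H(\operatorname{div})$ with zero normal trace. Moreover, \eqref{eq:w2} extends its nonlinear term continuously to test functions in $V$. This gives the mixed formulation used in \cite{RSBR}.
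\end{remark}

\section{Existence of weak solutions}\label{sec:ex}

\subsection{Statement of the existence result}
\begin{theorem}[Existence]\label{thm:ex}
Let $\eta\ge0$, and assume the following.
\begin{itemize}
\item[(A1)] $\Psi\in C^2(\R)$, $\Psi\ge0$, $\Psi''\ge-c_\Psi$ and $|\Psi'(s)|\le C(1+\Psi(s)+s^2)$.
\item[(A2)] $m,\kappa\in C(\R)$ and $M,\alpha\in C^1(\R)$. The functions $m,\kappa,M$ lie between two positive constants, and $\alpha,\alpha',M'$ are bounded.
\item[(A3)] $\mathbb C$ and $\mathcal T$ are $C^1$ with bounded derivatives, and $\mathcal T$ is symmetric. The tensor $\mathbb C$ is bounded, has the usual symmetries, and is uniformly positive definite on symmetric matrices.
\item[(A4)] $R,S,\theta_0\in L^2(\Omega)$, $\bm f\in\bm H^{-1}(\Omega)$, $\bu_0\in\bm H^1_0(\Omega)$, $\pf_0\in V$ and $\Psi(\pf_0)\in L^1(\Omega)$. If $\eta=0$, we set $\bu_0=0$.
\end{itemize}
Then there is a weak solution. Its energy norm is bounded in terms of $\Omega$, $T$, the material laws and the norms in (A4), uniformly in $\eta$.
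\end{theorem}

\begin{remark}[Comparison]
Theorem~1 of \cite{RSBR} requires $\eta>0$ and constant $M,\alpha$. It is contained in Theorem~\ref{thm:ex} when the differentiability of $\mathbb C$ and $\mathcal T$ assumed there is read as $C^1$. We keep the boundary conditions and sources of \cite{RSBR}. Mixed boundary conditions and state-dependent sources, as in \cite{AGH}, are not considered.
\end{remark}

\subsection{Structure of the proof}
We discretize in time by minimization and obtain bounds by comparison. We then prove strong convergence of the strain and the fluid content together, and pass to the limit. Joint convexity of $W$ in these two variables takes over the role of viscosity. Indeed, $W$ is quadratic in $z$, and (A2)--(A3) give
\begin{equation}\label{eq:W}
c\,\mathrm{Id}\le W_{zz}(s)\le C\,\mathrm{Id},\qquad|W_z|+|W_{sz}|\lesssim1+|s|+|z|,\qquad|W_s|\lesssim(1+|s|+|z|)^2,
\end{equation}
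as well as $|z|^2\lesssim1+s^2+W$. By (A1), the function $\Phi(s)=1+\Psi(s)+s^2$ satisfies
\begin{equation}\label{eq:Phi}
\Phi(s+h)\le e^{C|h|}\Phi(s).
\end{equation}

\subsection{Discrete-in-time system and \textit{a priori} estimates}
Let $\tau=T/n_0$ with $n_0\in\mathbb N$, and write $d_\tau v^n=(v^n-v^{n-1})/\tau$.

\begin{lemma}\label{lem:disc}
Starting from $(\pf_0,\bu_0,\theta_0)$, there are $(\pf^n,\mu^n,\bu^n,\theta^n)$, $1\le n\le n_0$, that solve \eqref{eq:weak} with $\partial_t$ replaced by $d_\tau$ and with $m,\kappa$ evaluated at $\pf^{n-1}$. They satisfy
\[
\max_n\big(\|\pf^n\|_V^2+\|\Psi(\pf^n)\|_1+\|z^n\|^2\big)+\tau\sum_n\big(\|\mu^n\|_V^2+\|p^n\|_V^2+\eta\|d_\tau\Div\bu^n\|^2\big)\le C .
\]
\end{lemma}
\begin{proof}
Let $\mathcal F=\mathcal E-\langle\bm f,\bu\rangle+C_0$, and consider states with $|\pf^\Omega|\le|\pf_0^\Omega|+T|R^\Omega|$. For large $C_0$, the Poincar\'e and Korn inequalities show that $\mathcal F$ is comparable to $1+\|\pf\|_V^2+\|\Psi(\pf)\|_1+\|z\|^2$ on these states.

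For a coefficient $a$ and a mean-free $v$, let $G_av$ be the mean-free solution $\psi$ of $-\Div(a\nabla\psi)=v$ with Neumann conditions, and let $[v]_a^2=(v,G_av)$. Put $m_n=m(\pf^{n-1})$ and $\kappa_n=\kappa(\pf^{n-1})$. We minimize
\[
\mathcal F(\pf,\bu,\theta)+\frac1{2\tau}\Big([\pf-\pf^{n-1}-\tau R]_{m_n}^2+[\theta-\theta^{n-1}-\tau S]_{\kappa_n}^2+\eta\|\Div(\bu-\bu^{n-1})\|^2\Big)
\]
over those elements of $V\times\bm H_0^1\times L^2$ for which the two bracketed functions are mean-free. The functional is coercive. It is weakly lower semicontinuous because $\Psi,W\ge0$, $W$ is convex in $z$, and $V$ embeds compactly in $L^2$. Hence a minimizer $(\pf^n,\bu^n,\theta^n)$ exists.

By \eqref{eq:W} and \eqref{eq:Phi}, we may vary $\pf$ in bounded mean-free directions. Define $\mu^n=-G_{m_n}(d_\tau\pf^n-R)+\text{const}$, with the constant chosen so that \eqref{eq:w2} holds for $\xi=1$. Varying $\theta$ gives $p^n=-G_{\kappa_n}(d_\tau\theta^n-S)+\text{const}$. The Euler-Lagrange equations are then the stated system.

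Now compare with $(\pf^{n-1}+hR^\Omega,\bu^{n-1},\theta^{n-1}+hS^\Omega)$ at $h=\tau$. Along this segment $|d\mathcal F/dh|\lesssim\mathcal F$, by (A1) and \eqref{eq:W}. Therefore
\[
\mathcal F^n+\frac\tau2\Big(\|\sqrt{m_n}\nabla\mu^n\|^2+\|\sqrt{\kappa_n}\nabla p^n\|^2+\eta\|d_\tau\Div\bu^n\|^2\Big)\le e^{C\tau}\mathcal F^{n-1}+C\tau .
\]
The discrete Gr\"onwall inequality and the bound $|(\mu^n)^\Omega|+\|p^n\|^2\lesssim\mathcal F^n$ finish the proof.
\end{proof}

\subsection{Compactness and passage to the limit}
A subscript $\tau$ denotes the piecewise constant interpolant with value $v^n$ on $((n-1)\tau,n\tau]$. A hat denotes the piecewise affine one. By the discrete equations, $\partial_t\hat\pf_\tau$ and $\partial_t\hat\theta_\tau$ are bounded in $L^2(0,T;V')$. In particular, the two kinds of interpolants of $\pf$ and $\theta$ differ by $O(\sqrt\tau)$ in $L^\infty(0,T;V')$.

Along a subsequence, all unknowns converge weakly or weakly-$*$ in the spaces given by Lemma~\ref{lem:disc}. Let $(\pf,\mu,\bu,\theta)$ be the limit. The Aubin-Lions-Simon lemma and interpolation give
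\begin{equation}\label{eq:conv}
\pf_\tau,\hat\pf_\tau\to\pf\ \text{ in }L^\infty(0,T;L^2)\text{ and a.e.},\qquad\theta_\tau,\hat\theta_\tau\to\theta\ \text{ in }L^\infty(0,T;V').
\end{equation}
The delayed interpolant $\pf_\tau(\cdot-\tau)$ converges in the same way.

\begin{lemma}\label{lem:strong}
We have $z_\tau\to z$ strongly in $L^2(\Omega\times(0,T))$.
\end{lemma}
\begin{proof}
By \eqref{eq:W} and \eqref{eq:conv}, $W_z(\pf_\tau,z)\to W_z(\pf,z)$ strongly in $L^2$. Using the discrete form of \eqref{eq:w3}, we obtain
\begin{align*}
c\int_0^T\|z_\tau-z\|^2dt&\le\int_0^T\big(W_z(\pf_\tau,z_\tau)-W_z(\pf_\tau,z),z_\tau-z\big)dt\\
&=\int_0^T(p_\tau,\theta_\tau-\theta)+\langle\bm f,\bu_\tau-\bu\rangle-\eta\big(\partial_t\Div\hat\bu_\tau,\Div(\bu_\tau-\bu)\big)\,dt+o(1).
\end{align*}
The first term tends to zero by \eqref{eq:conv}, since $p_\tau$ is bounded in $L^2(0,T;V)$. The second tends to zero by weak convergence. If $\eta>0$, then $\Div\hat\bu_\tau\rightharpoonup\Div\bu$ in $H^1(0,T;L^2)$, and
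\[
\liminf_{\tau\to0}\int_0^T(\partial_t\Div\hat\bu_\tau,\Div\bu_\tau)dt\ge\liminf_{\tau\to0}\tfrac12\big(\|\Div\hat\bu_\tau(T)\|^2-\|\Div\bu_0\|^2\big)\ge\int_0^T(\partial_t\Div\bu,\Div\bu)dt .
\]
So the third term has a non-positive upper limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
By Lemma~\ref{lem:strong}, \eqref{eq:W} and Vitali's theorem, $W_z(\pf_\tau,z_\tau)\to W_z(\pf,z)$ in $L^2$ and $W_s(\pf_\tau,z_\tau)\to W_s(\pf,z)$ in $L^1$.

To treat $\Psi'$, let $b(s)=\Psi'(s)-\Psi'(0)+c_\Psi s$, which is non-decreasing and vanishes at $0$. Testing the discrete form of \eqref{eq:w2} with $\operatorname{sign}(\pf_\tau)\min\{(|\pf_\tau|-k)_+,1\}$ gives
\[
\iint_{|\pf_\tau|>k+1}|b(\pf_\tau)|\le\iint_{|\pf_\tau|>k}\big|\mu_\tau-W_s(\pf_\tau,z_\tau)+c_\Psi\pf_\tau-\Psi'(0)\big| .
\]
The integrands on the right are equi-integrable, and the sets have measure $O(k^{-2})$. Hence $\Psi'(\pf_\tau)$ is equi-integrable and converges to $\Psi'(\pf)$ in $L^1$.

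The coefficients $m$ and $\kappa$ converge boundedly a.e., so every term in \eqref{eq:weak} passes to the limit. The initial values are inherited from the affine interpolants. The bound follows from lower semicontinuity and Fatou's lemma.
\end{proof}

\section{Continuous dependence and uniqueness in two dimensions}\label{sec:cd}

In this section we assume (A1)--(A4) and the following.
\begin{itemize}
\item[(B1)] $d=2$, $\partial\Omega$ is smooth, $\eta=0$ and $\bm f\in\bm L^2(\Omega)$.
\item[(B2)] The functions $m,\kappa,M,\alpha,\mathbb C,\mathcal T$ have bounded and Lipschitz continuous first derivatives.
\end{itemize}

\begin{theorem}[Continuous dependence]\label{thm:cd}
Let $(\pf_i,\mu_i,\bu_i,\theta_i)$, $i=1,2$, be weak solutions with data $(R_i,S_i,\bm f_i,\pf_{0,i},\theta_{0,i})$, where $\theta_{0,i}\in\mathcal H^{1/2}$. Denote differences by a tilde. Then
\begin{multline*}
\sup_{[0,T]}\big(\|\tilde\pf\|_{V'}^2+\|\tilde\theta\|_{V'}^2\big)+\int_0^T\|\tilde\pf\|_V^2+\|\tilde\bu\|_{H^1}^2+\|\tilde\theta\|^2\,dt\\
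\le C\Big(\|\tilde\pf_0\|_{V'}^2+\|\tilde\theta_0\|_{V'}^2+\|\tilde R\|^2+\|\tilde S\|^2+\|\tilde{\bm f}\|_{H^{-1}}^2+|\tilde\pf_0^\Omega|+|\tilde R^\Omega|\Big).
\end{multline*}
The constant depends only on $\Omega$, $T$, the material laws, a bound $K$ for the energy norms and the $L^2$ norms of the sources, and a non-increasing function $\omega$ with
\begin{equation}\label{eq:omega}
\|\theta_{0,i}-\Pi_k\theta_{0,i}\|\le\omega(k)\quad(k\ge1),\qquad\int_1^\infty\omega(k)^2\,\frac{dk}k<\infty .
\end{equation}
\end{theorem}

Such an $\omega$ exists by \eqref{eq:log}. One function $\omega$ serves for a whole bounded subset of $H^s$, $s>0$.

\begin{corollary}[Uniqueness]
If $\theta_0\in\mathcal H^{1/2}$, there is exactly one weak solution.
\end{corollary}

The solutions in Theorem~\ref{thm:cd} are therefore those of Theorem~\ref{thm:ex}, and $K$ is controlled by the data. Taking $\alpha=0$, $S=0$ and $\theta=0$ also gives uniqueness for the planar Cahn-Larch\'e system with phase-dependent stiffness and mobility, for every $\pf_0\in V$.

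We first study a single weak solution. Constants may depend on the quantities listed in the theorem. The letter $\delta$ denotes an arbitrary number in $(0,1)$.

\subsection{Elliptic estimates}
We use the $W^{2,s}$ theory of the Neumann Laplacian and the bound $|G(x,y)|\lesssim1+|\log|x-y||$ for the kernel of $G$. We also use the Gagliardo-Nirenberg and Trudinger inequalities: for $2\le r\le q<\infty$ and $s\ge2$,
\[
\|v\|_q\le C_{q,r}\|v\|_r^{r/q}\|v\|_V^{1-r/q},\qquad\int_\Omega e^{cv^2/\|v\|_V^2}dx\le C,\qquad\|v\|_s\le C\sqrt s\,\|v\|_V .
\]
Together with \eqref{eq:Phi}, Trudinger's inequality gives $\|\Psi'(\pf(t))\|\le C$.

Let $\mathbb A(x)$ be a bounded, uniformly positive elasticity tensor, and let $\bm U\in\bm H_0^1$ solve $-\Div(\mathbb A\eps(\bm U))=\bm F$. Meyers' estimate for elasticity \cite{HMW} provides an exponent $q\in(2,4)$, fixed from now on, such that
\begin{equation}\label{eq:meyers}
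\|\nabla\bm U\|_r\lesssim\|\bm F\|_{W^{-1,r}}\qquad(2\le r\le q).
\end{equation}
For smooth $\mathbb A$, the usual difference quotient argument gives
\begin{equation}\label{eq:H2}
\|\bm U\|_{H^2}\lesssim\|\bm F\|+\|(1+|\nabla\mathbb A|)\nabla\bm U\| .
\end{equation}
The exponent and the constants depend only on $\Omega$ and the ellipticity bounds. If $\nabla\mathbb A\in L^a$ for some $a>2$, the last term is of lower order by interpolation. Hence \eqref{eq:H2} extends to such $\mathbb A$ by approximation.

From now on $\mathbb A=\mathbb C+M\alpha^2\bm I\otimes\bm I$, evaluated at $\pf$. Equation \eqref{eq:w3} has the two forms
\begin{equation}\label{eq:two}
-\Div(\mathbb C\eps(\bu))=\bm f-\Div(\mathbb C\mathcal T+\alpha p\bm I),\qquad-\Div(\mathbb A\eps(\bu))=\bm f-\Div(\mathbb C\mathcal T+M\alpha\theta\bm I).
\end{equation}
Let $w=1+|\pf|+|\nabla\bu|+|\theta|$, and define the functions of time
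\[
g=1+\|\nabla\mu\|^{1/2},\quad h=g+\|\theta\|_q^{q/(q-2)},\quad N=1+\|\nabla\pf\|_4^2,\quad Z=N+\|\bu\|_{H^2}+\|\theta\|_V+\|p\|_V .
\]
Note that $\|g\|_{L^4(0,T)}\le C$.

\begin{lemma}\label{lem:ell}
For a.e.\ $t$ these quantities are finite, and
\[
\|w\|_4^2\lesssim Z,\qquad\|\pf\|_{H^2}\lesssim g+Z,\qquad N\le\delta Z+C_\delta h,\qquad Z\lesssim\min\{N,g\}+\min\{\|\theta\|_V,\|p\|_V\}.
\]
In particular $\|Z\|_{L^2(0,T)}\le C$.
\end{lemma}
\begin{proof}
Let $a$ stand for either $p$ or $\theta$. By \eqref{eq:meyers} and \eqref{eq:two}, $\|w\|_q\lesssim1+\|a\|_q$. This is finite because $p\in V$. Thus $W_s\in L^{q/2}$, and \eqref{eq:w2} gives $\pf\in W^{2,q/2}\subset W^{1,2q/(4-q)}$. The last exponent exceeds $2$, so \eqref{eq:H2} applies to the first form in \eqref{eq:two}. We obtain in turn $\bu\in\bm H^2$, $\theta\in V$, $W_s\in L^2$ and $\pf\in H^2$.

Next, $\|w\|_4^2\lesssim\|w\|\|w\|_V\lesssim Z$. Estimate \eqref{eq:H2} and the formula for $p$ give
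\[
Z\lesssim N+\|a\|_V+\|w\nabla\pf\|\lesssim N+\|a\|_V+(NZ)^{1/2},
\]
so $Z\lesssim N+\|a\|_V$. Multiplying the equation for $\mu$ by $-\Delta\pf$ yields
\[
N\lesssim1+\|\pf\|_{H^2}\lesssim g+\|w\|_4^2\lesssim g+\|w\|_q^{q/2}Z^{2-q/2}.
\]
Since $2-q/2<1$, Young's inequality gives $N\le\delta Z+C_\delta(g+\|a\|_q^{q/(q-2)})$. Finally $\|a\|_q^{q/(q-2)}\lesssim\|a\|_V$, and a small $\delta$ gives $Z\lesssim g+\|a\|_V$.
\end{proof}

\subsection{Propagation of regularity for the fluid content}
The map $\theta\mapsto p$ is nonlocal and rough in time. The next lemma shows that the flow equation is nevertheless coercive in an inner product that does not depend on time.

\begin{lemma}\label{lem:Q}
There is a time-independent, bounded, self-adjoint operator $Q\ge\mathrm{Id}$ on $L^2$, which is also bounded on $V$, such that for a.e.\ $t$
\[
(\kappa(\pf)\nabla p,\nabla Q\theta)\ge cZ^2-Ch^2 .
\]
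\end{lemma}
\begin{proof}
Extend the unit normal to a smooth field $\bm n$ on $\overline\Omega$, and let $X_j=\partial_j-n_j\,\bm n\cdot\nabla$ for $j=1,2$. These fields are tangential on $\partial\Omega$. Hence $(X_ja,b)=(a,X_j^*b)$ for $a,b\in V$, where $X_j^*=-X_j-\operatorname{div}X_j$, and $X_j$ extends to a map $L^2\to V'$. For a constant $L>0$, set
\[
Q=\mathrm{Id}+L\sum_jX_j^*GX_j .
\]
This operator has the stated mapping properties. Put $Y^2=\sum_j(\|X_j\theta\|^2+\|X_j\nabla\bu\|^2)$ and $\rho=(NZ)^{1/2}$. Then
\begin{equation}\label{eq:dSigma}
\partial_k(\bsig,p)=W_{zz}(\pf)\partial_kz+O(w|\nabla\pf|),\qquad\|w\nabla\pf\|\lesssim\rho\le Z .
\end{equation}

\emph{Full gradient.} We sum over repeated indices. Since $\Div\bsig=-\bm f$,
\[
\partial_k\bsig:\partial_k\eps(\bu)=\big[\partial_k\sigma_{ij}\,\partial_j(\partial_ku_i)-\partial_j\sigma_{ij}\,\partial_k(\partial_ku_i)\big]-\bm f\cdot\Delta\bu .
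\]
The bracket is a sum of Jacobians of the pairs $(\sigma_{ij},\partial_ku_i)$. If we substitute $\partial_j=X_j+n_j\,\bm n\cdot\nabla$ in a Jacobian, the products of two normal derivatives cancel. So the $L^1$ norm of the left side is at most $CZ(Y+\rho)$. Multiplying \eqref{eq:dSigma} by $\kappa\,\partial_kz$ therefore gives
\begin{equation}\label{eq:full}
(\kappa\nabla p,\nabla\theta)\ge c\|\nabla z\|^2-CZ(Y+\rho).
\end{equation}

\emph{Tangential derivatives.} Fix $X=X_j=\bm\xi\cdot\nabla$. If $a\in V$ and $\bm b\in\bm H^1$ is tangential on $\partial\Omega$, then
\begin{equation}\label{eq:swap}
(\nabla a,X\bm b)=(Xa,\Div\bm b)+O(\|\nabla a\|\|\bm b\|).
\end{equation}
Indeed, $\xi_1b_2-\xi_2b_1$ lies in $H_0^1$. Its rotated gradient is thus orthogonal to $\nabla a$, and it equals $X\bm b-\bm\xi\,\Div\bm b+O(|\bm b|)$.

Let $\psi=GX\theta$. Then $\|\psi\|_V\lesssim1$ and $\|\psi\|_{H^2}\lesssim Z$, so $\||\nabla\pf|\,|\nabla\psi|\|\lesssim\rho$. Applying \eqref{eq:swap} with $a=p$ and $\bm b=\kappa\nabla\psi$, we get
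\[
(\kappa\nabla p,\nabla X^*\psi)=-(Xp,\Div(\kappa\nabla\psi))+O(Z\rho)=(\kappa Xp,X\theta)+O(Z\rho).
\]
Next let $\bm v=\kappa X\bu\in\bm H_0^1$, so that $\|\bm v\|\lesssim1$ and $\|\nabla\bm v\|\lesssim Z$. Applying \eqref{eq:swap} with $a=\sigma_{ik}$ and $\bm b=v_i\bm e_k$, we get
\[
(\kappa X\bsig,X\eps(\bu))=(X\bsig,\nabla\bm v)+O(Z\rho)=-(\bm f,X\bm v)+O(Z\rho)=O(Z\rho).
\]
By \eqref{eq:dSigma}, it follows that $(\kappa Xp,X\theta)\ge c\|Xz\|^2-CZ\rho$. Korn's inequality for $X\bu\in\bm H_0^1$ gives $\|X\nabla\bu\|\lesssim1+\|Xz\|$. Altogether,
\[
\sum_j(\kappa\nabla p,\nabla X_j^*GX_j\theta)\ge cY^2-CZ\rho .
\]

We add $L$ times this inequality to \eqref{eq:full}. By Lemma~\ref{lem:ell}, $\|\nabla z\|^2\ge cZ^2-CN^2$. For large $L$, Young's inequality yields $(\kappa\nabla p,\nabla Q\theta)\ge cZ^2-CN^2$. The bound $N\le\delta Z+C_\delta h$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:split}
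There are $r\in(2,q)$ and, for each $k\ge1$, a function $y_k$ such that
\[
\sup_t\|\theta-y_k\|+\|\theta-y_k\|_{L^2(0,T;V)}\lesssim\omega(k),\qquad\sup_t\|y_k\|_r+\|y_k\|_{L^r(0,T;V)}\lesssim k .
\]
\end{lemma}
\begin{proof}
In this proof we embed $L^2$ in $V'$ by $y\mapsto(Qy,\cdot)$, and a prime denotes the time derivative in the resulting Gelfand triple. Let $J:V\to V'$ be the Riesz map.

By \eqref{eq:w4}, $\theta'=-Y$ with $\langle Y,\xi\rangle=(\kappa\nabla p,\nabla Q\xi)-(S,Q\xi)$. Lemmas~\ref{lem:ell} and \ref{lem:Q} give $\langle Y,\theta\rangle\ge c\|\theta\|_V^2-Ch^2$ and $\|Y\|_{V'}\lesssim\|\theta\|_V+h$. Hence, for $\ell>0$,
\[
\|\ell J\theta-Y\|_{V'}^2\le(\ell^2-2c\ell+C)\|\theta\|_V^2+C_\ell h^2 .
\]
Fixing a large $\ell$, we find $\varrho\in(0,1)$ and $C_1$ with $\|\ell J\theta-Y\|_{V'}\le\varrho\ell\|\theta\|_V+C_1h$.

Write $h=g+b\|\theta\|_q$ with $b=\|\theta\|_q^{2/(q-2)}$. Since $b^q\lesssim\|\theta\|_V^2$, we have $\|b\|_{L^q(0,T)}\le C$. Dividing $\ell J\theta-Y$ by its bound defines a measurable $e(t)$ with $\|e(t)\|_{V'}\le1$, and $y=\theta$ solves
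\begin{equation}\label{eq:aux}
y'+\ell Jy=e(t)\big(\varrho\ell\|y\|_V+C_1b(t)\|y\|_q+C_1g(t)\big).
\end{equation}
We now keep $e,b,g$ fixed and solve \eqref{eq:aux} for other initial values.

The operator $J$ is positive and self-adjoint in $V'$, with domain $V$. We use maximal regularity in Hilbert spaces \cite{deSimon} and the trace theorem \cite{PS}. For $2\le s\le4$ and an interval $I\subset(0,T)$, they state that the solution of $y'+\ell Jy=F$ with initial value $y_0$ satisfies
\[
\ell\|y\|_{L^s(I;V)}\le c_s\|F\|_{L^s(I;V')}+C\|y_0\|_{B_s},\qquad\sup_I\|y\|_{B_s}\lesssim\|F\|_{L^s(I;V')}+\|y_0\|_{B_s},
\]
with constants independent of $I$. Here $B_s=(V',V)_{1-1/s,s}$. Thus $B_2=L^2$, and $B_s=B^{1-2/s}_{2,s}(\Omega)\subset L^s$ for $s>2$. Testing with $y$ shows that $c_2\le1$. By Riesz-Thorin interpolation, we can choose $r\in(2,q)$ with $\varrho c_r<1$.

For $s\in\{2,r\}$, the Gagliardo-Nirenberg and H\"older inequalities give
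\[
\big\|\,b\|y\|_q\big\|_{L^s(I)}\lesssim\|b\|_{L^q(I)}\sup_I\|y\|_s^{s/q}\,\|y\|_{L^s(I;V)}^{1-s/q}.
\]
So if $\|b\|_{L^q(I)}$ is small, the map that sends $F$ to the right side of \eqref{eq:aux} is a contraction on $L^s(I;V')$. A bounded number of such intervals covers $(0,T)$. Consequently, \eqref{eq:aux} has a unique solution for each $y_0\in B_s$. This solution is bounded by $C(1+\|y_0\|_{B_s})$ in $L^\infty(0,T;B_s)\cap L^s(0,T;V)$ and is Lipschitz in $y_0$ in that norm.

Let $y_k$ be the solution with initial value $\Pi_k\theta_0$. The case $s=2$ gives the first assertion. The case $s=r$ gives the second, because $\|\Pi_k\theta_0\|_V\lesssim k$.
\end{proof}

The logarithmic condition \eqref{eq:omega} enters only through the next lemma.

\begin{lemma}\label{lem:form}
We have $\int_0^TZ^2\log(e+Z)\,dt\le C$. Moreover, for a.e.\ $t$ and all $v\in V$,
\begin{equation}\label{eq:form}
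\|wv\|+\|v\nabla\pf\|\le\delta\|v\|_V+C_\delta\,g\|v\| .
\end{equation}
\end{lemma}
\begin{proof}
On any measure space, $0\le a\le a_1+a_2$ implies
\[
\int_{a>\lambda}a^2\lesssim\|a_1\|_{L^2}^2+\lambda^{2-r}\|a_2\|_{L^r}^r .
\]
Insert $\theta=(\theta-y_k)+y_k$ in the second form of \eqref{eq:two} and use \eqref{eq:meyers}. This gives such a splitting of $w(t)$ on $\Omega$, with $\|a_1\|_{L^2}\lesssim\omega(k)$ and $\|a_2\|_{L^r}\lesssim k$. The bound $Z\lesssim g+\|\theta\|_V$ gives the same kind of splitting of $Z$ on $(0,T)$. Taking $k=\lambda^{(r-2)/(2r)}$, we find for $\lambda\ge1$
\[
\int_{w(t)>\lambda}w^2dx+\int_{Z>\lambda}Z^2dt\lesssim\tau(\lambda):=\omega\big(\lambda^{(r-2)/(2r)}\big)^2+\lambda^{-(r-2)/2}.
\]
The function $\tau$ is non-increasing and $\int_1^\infty\tau(\lambda)\,d\lambda/\lambda<\infty$. The first assertion follows by Fubini's theorem. In the same way, uniformly in $t$,
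\[
\int_{w>\lambda}w^2\log w\,dx\lesssim\tau(\lambda)\log\lambda+\int_\lambda^\infty\tau(s)\frac{ds}s\le2\int_{\sqrt\lambda}^\infty\tau(s)\frac{ds}s\to0\qquad(\lambda\to\infty).
\]

For $a\ge0$ and $w>\lambda$ we have $w^2a\le6w^2\log w+\lambda^{-1}e^a$, as one sees by distinguishing whether $a\le6\log w$. We apply this with $a=cv^2/\|v\|_V^2$ and with $a=c|G(x,\cdot)|$. It gives a function $\epsilon(\lambda)\to0$, independent of $t$, with
\begin{equation}\label{eq:small}
\int_{w>\lambda}w^2v^2dx\le\epsilon(\lambda)\|v\|_V^2,\qquad\sup_x\int_{w>\lambda}|G(x,y)|\,w(y)^2dy\le\epsilon(\lambda).
\end{equation}
The first inequality proves the bound for $\|wv\|$.

For the gradient, split $\pf=\pf^\flat+\pf^\sharp$ with $\pf^\sharp=-G(W_s1_{w>\lambda})$. By \eqref{eq:small}, $\|\pf^\sharp\|_\infty\lesssim\epsilon(\lambda)$. Testing the equation for $\pf^\sharp$ with $\pf^\sharp v^2$, first for smooth $v$, gives
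\[
\|v\nabla\pf^\sharp\|^2\lesssim\|\pf^\sharp\|_\infty\int_{w>\lambda}w^2v^2dx+\|\pf^\sharp\|_\infty^2\|\nabla v\|^2\lesssim\epsilon(\lambda)^2\|v\|_V^2 .
\]
In particular $\|\pf^\flat\|_V\lesssim1$. Testing $(1+A)\pf^\flat=\pf+\mu-\Psi'(\pf)-W_s1_{w\le\lambda}$ with $A\pf^\flat$ gives $\|\pf^\flat\|_{H^2}\le C_\lambda g$. Hence $\|v\nabla\pf^\flat\|\le\|v\|_4\|\nabla\pf^\flat\|_4\le C_\lambda(g\|v\|\|v\|_V)^{1/2}$. Choose $\lambda$ large and apply Young's inequality.
\end{proof}

\subsection{Estimates for the difference of two solutions}
The weighted norm below is that of \cite{BB,CGGG}. The argument in \cite{CGGG} uses $\pf\in L^4(0,T;H^2)$. We do not have this bound, and \eqref{eq:form} replaces it.

\begin{lemma}\label{lem:mob}
Let $v\in L^\infty(0,T;V)\cap H^1(0,T;V')$ be mean-free. Put $\psi=G_{m(\pf)}v$, $x=\|v\|_{V'}$ and $y=\|v\|_V+g^2x$. Then $\|\nabla\psi\|_4\lesssim x^{3/4}y^{1/4}$. The function $t\mapsto(v,\psi)$ is continuous and comparable to $x^2$, and in the sense of distributions
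\[
\tfrac12\tfrac d{dt}(v,\psi)\le\langle\partial_tv,\psi\rangle+Cg^2xy .
\]
\end{lemma}
\begin{proof}
Comparability follows from (A2), and continuity from $\pf,v\in C([0,T];L^2)$.

We have $|\Delta\psi|\lesssim|v|+|\nabla\pf||\nabla\psi|$. Since $\pf(t)\in H^2$, elliptic regularity gives first $\psi\in W^{2,3/2}$ and then $\psi\in W^{2,4}$. By \eqref{eq:form}, $\|\psi\|_{H^2}\lesssim\|v\|+gx\lesssim(xy)^{1/2}$. This proves the $L^4$ bound. Similarly $\|v\|_4\lesssim x^{1/4}y^{3/4}$.

Let $b=|\nabla\psi|^2$ and $B=\||\nabla\psi|\,\nabla^2\psi\|$, so that $\|\nabla b\|\le2B$. Two integrations by parts give
\[
B^2\le\big(\nabla^2\psi,\nabla(b\nabla\psi)\big)\le\big(\Delta\psi,\Div(b\nabla\psi)\big)+C\int_{\partial\Omega}b^2 .
\]
The boundary term has this form because $\partial_n\psi=0$ implies $|\nabla^2\psi(\bm n,\nabla\psi)|\lesssim b$ on $\partial\Omega$. The computation holds for smooth $\psi$ and extends to $W^{2,4}$ by density. With the trace inequality $\int_{\partial\Omega}b^2\lesssim\|b\|\|b\|_V$, we obtain
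\[
B\lesssim\|\Delta\psi\,\nabla\psi\|+\|b\|\lesssim\|v\|_4\|\nabla\psi\|_4+\|b\nabla\pf\|+\|b\| .
\]
We apply \eqref{eq:form} to $b$ and absorb the term $\delta B$. Since $g\|b\|\lesssim gx^{3/2}y^{1/2}\le xy$, this gives $B+\|b\nabla\pf\|\lesssim xy$. Hence $\|m'(\pf)b\|_V\lesssim xy$.

If $\pf$ is smooth in time, then
\[
\tfrac d{dt}(v,\psi)=2\langle\partial_tv,\psi\rangle-\langle\partial_t\pf,m'(\pf)b\rangle,
\]
and the assertion follows from $\|\partial_t\pf\|_{V'}\lesssim g^2$. In general, convolve $\pf$ in time with a non-negative mollifier $j_\epsilon$. By the Minkowski and Jensen inequalities, the bounds on $\nabla\pf$ in \eqref{eq:form} and on $\partial_t\pf$ persist, with $(j_\epsilon*g^4)^{1/4}$ in place of $g$. These are the only bounds on $\pf$ that entered the constants. The corresponding functions $\psi_\epsilon$ converge to $\psi$ in $L^2_{\rm loc}(0,T;V)$, and $j_\epsilon*g^4\to g^4$ in $L^1_{\rm loc}$. So the inequality passes to the limit.
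\end{proof}

We now take two solutions. The letters $w,g,N,Z$ denote the sums of the corresponding quantities. Coefficients are evaluated at $\pf_1$ unless stated otherwise. Set $E=\|w\tilde\pf\|+\|\tilde{\bm f}\|_{H^{-1}}$ and $\zeta=\|\tilde\theta\|+E$.

\begin{lemma}\label{lem:perm}
For a.e.\ $t$ we have $\|\nabla\tilde\bu\|+\|\tilde\bsig\|+\|\tilde p\|\lesssim\zeta$ and
\[
(\kappa\tilde p,\tilde\theta)\ge c\|\tilde\theta\|^2-CE^2-CN^2\|\tilde\theta\|_{V'}^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:W}, $(\tilde\bsig,\tilde p)=W_{zz}(\pf_1)\tilde z+O(w|\tilde\pf|)$. Thus \eqref{eq:w3} gives, for $\bm U\in\bm H_0^1$,
\begin{equation}\label{eq:du}
(\mathbb A\eps(\tilde\bu),\eps(\bm U))=(\tilde\theta,M\alpha\Div\bm U)+O(E\|\nabla\bm U\|).
\end{equation}
The choice $\bm U=\tilde\bu$ proves the first assertion. Moreover,
\[
(\kappa\tilde p,\tilde\theta)\ge c\|\tilde\theta\|^2-CE\zeta-|(\kappa\tilde\bsig,\nabla\tilde\bu)| .
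\]

Let $k=N/\delta^2$. Split $\tilde\bu=\bu^\flat+\bu^\sharp$, where $\bu^\flat$ is the spectral projection of $\tilde\bu$ onto $[0,k^2]$ for the Dirichlet Laplacian. Then $\|\bu^\sharp\|_4\lesssim k^{-1/2}\zeta$, and so $\|\bu^\sharp\otimes\nabla\kappa\|\lesssim\delta\zeta$. Testing \eqref{eq:w3} with $\kappa\bu^\sharp$ gives $|(\kappa\tilde\bsig,\nabla\bu^\sharp)|\lesssim E\zeta+\delta\zeta^2$.

For $\bu^\flat$, let $\bm U\in\bm H^1_0$ solve $-\Div(\mathbb A\eps(\bm U))=-\Delta\bu^\flat$. Then $\|\nabla\bm U\|\lesssim\|\nabla\bu^\flat\|$. By \eqref{eq:H2} and interpolation,
\[
\|\bm U\|_{H^2}+\|M\alpha\Div\bm U\|_V\lesssim\|\Delta\bu^\flat\|+N\|\nabla\bm U\|\lesssim k\|\nabla\bu^\flat\| .
\]
For this $\bm U$, the left side of \eqref{eq:du} equals $\|\nabla\bu^\flat\|^2$. Hence $\|\nabla\bu^\flat\|\lesssim k\|\tilde\theta\|_{V'}+E$. In total, $|(\kappa\tilde\bsig,\nabla\tilde\bu)|\lesssim\zeta(\delta\zeta+E+k\|\tilde\theta\|_{V'})$. Fix a small $\delta$ and apply Young's inequality.
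\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cd}]
Put $\Gamma=g^4+Z^2\log(e+Z)$. By Lemma~\ref{lem:form}, $\int_0^T\Gamma\,dt\le C$. Put also
\[
x=\|\tilde\pf\|_{V'},\qquad\xi=\|\tilde\theta\|_{V'},\qquad\mathfrak m=|\tilde\pf_0^\Omega|+|\tilde R^\Omega| .
\]
Then $|\tilde\pf^\Omega(t)|\lesssim\mathfrak m\lesssim1$. By \eqref{eq:form} and $\|\tilde\pf\|^2\le x\|\tilde\pf\|_V$,
\begin{equation}\label{eq:wphi}
\|\tilde\pf\|\le\|w\tilde\pf\|\le\delta\|\tilde\pf\|_V+C_\delta g^2x .
\end{equation}

\emph{Phase-field equation.} Let $v=\tilde\pf-\tilde\pf^\Omega$ and $\psi=G_{m(\pf_1)}v$. By \eqref{eq:w1},
\[
\langle\partial_tv,\psi\rangle=-(\tilde\mu,v)-\big((m(\pf_1)-m(\pf_2))\nabla\mu_2,\nabla\psi\big)+(\tilde R,\psi).
\]
The middle term is at most $Cg^2\|\tilde\pf\|_4\|\nabla\psi\|_4\lesssim g^2x(\|\tilde\pf\|_V+g^2x)$. By (B2), the difference of the two values of $W_s$ is $O(w|\tilde z|+w^2|\tilde\pf|)$. Since $|\mu_i^\Omega|\le C$, equation \eqref{eq:w2} gives
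\[
(\tilde\mu,v)\ge\|\nabla\tilde\pf\|^2-c_\Psi\|\tilde\pf\|^2-C\zeta\|w\tilde\pf\|-C\mathfrak m .
\]
Combining these bounds with Lemma~\ref{lem:mob} and \eqref{eq:wphi}, we obtain
\begin{equation}\label{eq:d1}
\tfrac d{dt}(v,\psi)+c\|\tilde\pf\|_V^2\le\delta\|\tilde\theta\|^2+C_\delta\big(\Gamma x^2+\|\tilde R\|^2+\|\tilde{\bm f}\|_{H^{-1}}^2+\mathfrak m\big).
\end{equation}

\emph{Flow equation.} Test \eqref{eq:w4} with $\chi=G\tilde\theta$ and integrate by parts:
\[
\tfrac12\tfrac d{dt}\xi^2+(\kappa\tilde p,\tilde\theta)=(\tilde p,\kappa\chi+\nabla\kappa\cdot\nabla\chi)-\big((\kappa(\pf_1)-\kappa(\pf_2))\nabla p_2,\nabla\chi\big)+(\tilde S,\chi).
\]
We have $\|\nabla\chi\|_4\lesssim(\xi\|\tilde\theta\|)^{1/2}$. So the first term on the right is at most $C\zeta^{3/2}(N\xi)^{1/2}\le\delta\zeta^2+C_\delta N^2\xi^2$.

For the second term, let $s\ge4$ and interpolate $\nabla\chi$ between $L^2$ and $L^4$. With constants independent of $s$, the term is bounded by
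\[
CZ\|\tilde\pf\|_s\|\nabla\chi\|_{2s/(s-2)}\lesssim Z\sqrt s\,\|\tilde\pf\|_V\,\xi^{1-2/s}\|\tilde\theta\|^{2/s}\lesssim Z\sqrt s\,\|\tilde\pf\|_V\big(\xi+e^{-s}\|\tilde\theta\|\big).
\]
Choose $s=4+2\log(Z/\delta)$, so that $Z\sqrt s\,e^{-s}\le\delta$. The term is then at most $C\delta(\|\tilde\pf\|_V^2+\|\tilde\theta\|^2)+C_\delta\Gamma\xi^2$. With Lemma~\ref{lem:perm} and \eqref{eq:wphi}, we arrive at
\begin{equation}\label{eq:d2}
\tfrac d{dt}\xi^2+c\|\tilde\theta\|^2\le\delta\|\tilde\pf\|_V^2+C_\delta\big(\Gamma(x^2+\xi^2)+\|\tilde S\|^2+\|\tilde{\bm f}\|_{H^{-1}}^2\big).
\end{equation}

Add \eqref{eq:d1} and \eqref{eq:d2} with a small $\delta$. Since $x^2\lesssim(v,\psi)+\mathfrak m$, Gr\"onwall's inequality gives the estimate for $\tilde\pf$ and $\tilde\theta$. The estimate for $\tilde\bu$ follows from Lemma~\ref{lem:perm} and \eqref{eq:wphi}.
\end{proof}

\section{Non-uniqueness in the energy class}\label{sec:non}

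We consider material laws that satisfy (A1)--(A3), (B2) and the following.
\begin{itemize}
\item[(C1)] $\Omega$ is the unit ball, $m$ and $\kappa$ are constant, and $\eta,R,S,\bm f,\mathcal T$ vanish. The stiffness is isotropic with constant shear modulus: $\mathbb C(s)\eps=c_0\eps+(\nu(s)-c_0)(\operatorname{tr}\eps)\bm I$.
\item[(C2)] $\Psi,M,\alpha,\nu$ are smooth. There is $s_*\in\R$ with $M'(s_*)=\alpha'(s_*)=\nu'(s_*)=0$ at which the effective modulus $M_e=M\nu/(\nu+M\alpha^2)$ satisfies $M_e''(s_*)<0$.
\end{itemize}
One example is $\Psi(s)=(1-s^2)^2$ and $M(s)=2+\sin(\pi s/2)$, with constant $\alpha$ and $\nu$, at the pure phase $s_*=1$. Another has constant $M$ and $\alpha>0$, with $\nu$ attaining a non-degenerate maximum at $s_*$.

\begin{theorem}[Non-uniqueness]\label{thm:non}
Let $\pf_0\equiv s_*$. There is a radial $\theta_0$, smooth away from the origin, with
\[
\theta_0\in\bigcap_{0<\beta<1/2}\mathcal H^\beta\quad\text{if }d=2,\qquad\theta_0\in\bigcap_{s<1/2}H^s(\Omega)\quad\text{if }d=3,
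\]
such that for every $T>0$ there is a continuum of weak solutions with data $(\pf_0,\theta_0)$. Any two of them differ at all sufficiently small positive times. On a common initial interval, all of them satisfy the energy identity
\[
\mathcal E(t)+\int_0^tm\|\nabla\mu\|^2+\kappa\|\nabla p\|^2\,dt'=\mathcal E(0).
\]
\end{theorem}

There is always a solution with $\pf\equiv s_*$. We show that its linearization has a spectral gap at the top, construct a linear solution that grows out of $t=0$, and correct that solution to a nonlinear one.

\subsection{Radial reduction}
Rescaling time changes $m$ and $\kappa$ by the same factor, so we may assume $\kappa M_e(s_*)=1$. For radial $\pf$ and $\theta$, set
\[
D=\frac{M\alpha\theta+\pi_0}{\nu+M\alpha^2},\qquad\bu=-\nabla A^{-1}D,
\]
where the number $\pi_0$ is chosen so that $D^\Omega=0$. Then $\bu\in\bm H_0^1$ by radial symmetry, $\Div\bu=D$, and $\Div\bsig=\nabla(\nu D-\alpha p)=\nabla\pi_0=0$. So $\bu$ solves \eqref{eq:w3}. Substitution gives
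\begin{equation}\label{eq:red}
p=M_e(\pf)\theta+\pi_0a_1(\pf),\qquad W_s=\tfrac12M_e'(\pf)\theta^2+\pi_0a_2(\pf)\theta+\pi_0^2a_3(\pf),
\end{equation}
with smooth functions $a_1,a_2,a_3$.

Let $c_1=-M_e''(s_*)/2>0$. Let $0\le\chi\le1$ be a smooth radial cutoff, equal to $1$ near the origin and supported in $|x|<1/4$. Define $\theta_0=\theta_1-\theta_1^\Omega$, where
\[
\theta_1(x)=\frac{\chi(x)\,a(|x|)}{\sqrt{c_1}\,|x|},\qquad a(r)=\frac{\log\log(1/r)}{\log(1/r)}\ \text{ if }d=2,\qquad a\equiv a_0\ \text{ if }d=3 .
\]
The large constant $a_0$ is fixed below.

For $d=3$, the function $\chi/|x|$ lies in $H^s$ for all $s<1/2$. For $d=2$, we remove the part of $\theta_1$ in $|x|\lesssim k^{-1/2}$ by a smooth cutoff. The remaining function has $V$-norm $O(k^{1/2})$, and therefore, for large $k$,
\[
\|\theta_0-\Pi_k\theta_0\|^2\lesssim\int_0^{k^{-1/2}}a(r)^2\frac{dr}r+\frac1k\lesssim\frac{(\log\log k)^2}{\log k}.
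\]
By \eqref{eq:log}, $\theta_0\in\mathcal H^\beta$ for all $\beta<1/2$.

Let $\bar\theta=e^{-tA}\theta_0$ and $P=c_1\bar\theta^2-\Psi''(s_*)$. We look for $\pf=s_*+v$ and $\theta=\bar\theta+\vartheta$ with radial, mean-free $v,\vartheta$. The system becomes
\begin{equation}\label{eq:pert}
\partial_tv=L_tv-mAN_1,\qquad\partial_t\vartheta=-A(\vartheta+N_2),\qquad L_tv:=-mA(Av-Pv),
\end{equation}
where $N_1=W_s+\Psi'(\pf)-\Psi'(s_*)+Pv$ and $N_2=\kappa p-\theta$.

On radial mean-free functions, put $|v|_j=\|A^{j/2}v\|$ and $|v|_*=m^{-1/2}|v|_{-1}$. In the Hilbert space with norm $|\cdot|_*$, the operator $L_t$ is self-adjoint with compact resolvent. Its quadratic form is
\[
B_t(v)=\int_\Omega P(t)v^2dx-\|\nabla v\|^2 .
\]
Let $\lambda(t)$ be its largest eigenvalue. Throughout, $0<t\le1$.

The space $\{v\in H^3:\partial_nv=0\}$ is the domain of $A^{3/2}$. It is an algebra and is stable under composition with smooth functions. We have $\|\bar\theta\|_{H^3}\lesssim t^{-3/2}$ and $\|P\|_{H^3}\lesssim t^{-3}$.

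Suppose that $|v|_3+|\vartheta|_2\le1$. Since $\theta^\Omega=0$ and $M',\alpha',\nu'$ vanish at $s_*$, we have $|\pi_0|\lesssim\|v\|_\infty^2$. Taylor expansion of \eqref{eq:red}, together with $\|\vartheta^2\|_{H^3}\lesssim\|\vartheta\|_\infty|\vartheta|_3$, then gives
\begin{equation}\label{eq:nonl}
\|N_1\|_{H^3}+\|N_2\|_{H^3}\lesssim t^{-3}|v|_3\big(|v|_3+|\vartheta|_3\big).
\end{equation}

\subsection{A spectral gap}
Let $e^{t\Delta}$ be the heat semigroup on $\R^d$, and let $U=e^\Delta|\cdot|^{-1}$. The function $U$ is radial and comparable to $(1+|y|)^{-1}$, and $|y|U(y)\to1$ as $|y|\to\infty$.

The difference $\bar\theta-e^{t\Delta}\theta_1$ solves the heat equation in $\Omega$ with a constant initial value and bounded Neumann data. Comparison with $\pm C(1+|x|^2+2dt)$ shows that
\begin{equation}\label{eq:heat}
\bar\theta=e^{t\Delta}\theta_1+O(1).
\end{equation}
Also $\|\partial_t\bar\theta\|_\infty\lesssim t^{-1-d/4}\|\theta_0\|$. Hence
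\begin{equation}\label{eq:P}
|P(t,x)|\lesssim(|x|+\sqrt t)^{-2},\qquad\|\partial_tP\|_\infty\lesssim t^{-9/4}.
\end{equation}

\begin{lemma}\label{lem:gap}
There are $\gamma\in(1/2,1)$ and $c>0$ such that, for all small $t$,
\[
\lambda(t)\ge t^{-7/4},\qquad\operatorname{dist}\big(\gamma\lambda(t),\operatorname{spec}L_t\big)\ge c\lambda(t).
\]
\end{lemma}
\begin{proof}
\emph{The case $d=3$.} By \eqref{eq:heat}, $tP(t,\sqrt t\,y)-a_0^2U(y)^2\to0$ uniformly on $|y|<t^{-1/2}$. A radial mean-free function on a ball can be written as $v=\Div\bm F$, with a radial field $\bm F$ that vanishes on the boundary. Then $|v|_{-1}=\|\bm F\|$.

On the space of radial fields $\bm F\in\bm L^2(\R^3)$ with $\Div\bm F\in H^1(\R^3)$, consider the quotient
\[
m\,\frac{\int_{\R^3}a_0^2U^2(\Div\bm F)^2-|\nabla\Div\bm F|^2\,dy}{\int_{\R^3}|\bm F|^2\,dy}.
\]
Radial fields are gradients, so this is the space of radial $\bm H^2$ fields, and compactly supported smooth fields are dense in it. The supremum $\lambda_\infty$ of the quotient is finite. We fix $a_0$ so large that $\lambda_\infty>0$. Rescaled test fields give $\liminf_{t\to0}t^2\lambda(t)\ge\lambda_\infty$, and \eqref{eq:P} gives $t^2\lambda(t)\le C$.

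Suppose that $t_n\to0$ and that $\lambda_n$ is an eigenvalue of $L_{t_n}$ with $t_n^2\lambda_n\to\lambda'>0$. We claim that $\lambda'$ is an eigenvalue of the limit quotient. Rescale the eigenfunctions to $v_n=\Div\bm F_n$ on $|y|<t_n^{-1/2}$, with $\|\bm F_n\|=1$. Then
\[
\|\nabla v_n\|^2+t_n^2\lambda_n/m=\int t_nP(t_n,\sqrt{t_n}\,y)\,v_n^2\,dy\lesssim\|v_n\|^2\le\|\nabla v_n\| .
\]
So the $H^1$ norms of $v_n$ are bounded, and a subsequence converges weakly on bounded sets to some $v=\Div\bm F$. Since $U$ decays, Rellich's theorem shows that the integral converges to $\int a_0^2U^2v^2$. This limit is at least $\lambda'/m$, so $v\ne0$. The eigenvalue equation passes to the limit against compactly supported fields, which proves the claim.

In particular $\lambda'\le\lambda_\infty$, and therefore $t^2\lambda(t)\to\lambda_\infty$. Eigenfields of the limit problem with different eigenvalues are orthogonal in $\bm L^2$, so there are at most countably many eigenvalues. Choose $\gamma\in(1/2,1)$ such that $\gamma\lambda_\infty$ is not one of them. The claim then gives the gap.

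\emph{The case $d=2$.} Write $a=a(\sqrt t)$. As $t\to0$, we have $a\to0$ and $1/a=o(\log(1/t))$. Let $\rho_1=\sqrt t\,e^{2/a}$ and $\rho_2=\sqrt t\,e^{5/(2a)}$. Uniformly for $|x|\le\rho_2$,
\begin{equation}\label{eq:P2}
P(t,x)=(1+o(1))\,a^2t^{-1}U(x/\sqrt t)^2 .
\end{equation}
To see this, note that $a(|y|)=(1+o(1))a$ on the annulus $e^{-3/a}\le|y|/\sqrt t\le e^{3/a}$. The inner and outer parts of its complement contribute to $(e^{t\Delta}|\cdot|^{-1})(x)$ at most $Ct^{-1/2}e^{-3/a}e^{-|x|^2/(8t)}$ and $Ct^{-1/2}\exp(-e^{6/a}/16)$, respectively. These terms and the bounded term in \eqref{eq:heat} are $o(a)/(|x|+\sqrt t)$. The constant $\Psi''(s_*)$ is negligible for the same reason.

In the variable $s=\log(|x|/\sqrt t)$ we have $B_t(v)=2\pi\int(|x|^2Pv^2-v_s^2)\,ds$. For $s\le5/(2a)$, \eqref{eq:P2} reads $|x|^2P=(1+o(1))a^2\varpi(s)$, where $0<\varpi(s)\lesssim\min\{1,e^{2s}\}$ and $\varpi(s)\to1$ as $s\to\infty$.

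To bound $\lambda$ from below, take $\zeta=\min\{1,(1-as/2)_+\}$. Then
\[
B_t(\zeta)=2\pi a\big(\tfrac23-\tfrac12+o(1)\big),\qquad0\le\int_\Omega\zeta\,dx\lesssim a\rho_1^2 .
\]
Make $\zeta$ mean-free by subtracting a rescaled fixed bump of height $O(a)$ supported in $\rho_1<|x|<2\rho_1$. This changes $B_t$ by $O(a^2)$. By Poincar\'e's inequality on $|x|<2\rho_1$, the resulting function has $|\cdot|_*$-norm $O(\rho_1^2)$. Thus $\lambda(t)\gtrsim a\rho_1^{-4}=t^{-2+o(1)}$.

To bound the second eigenvalue, let $v$ vanish on the circle $s=s_0:=5/(4a)$. This is one linear condition. On either side of the circle, $v(s)^2\le|s-s_0|\int v_s^2\,ds$, with the integral taken over that side. The integrals of $|x|^2P\,|s-s_0|$ over $(-\infty,s_0)$ and over $(s_0,2s_0)$ both equal $a^2s_0^2/2+o(1)=25/32+o(1)$. Using \eqref{eq:P} for $|x|>\rho_2$, we find for small $t$
\[
B_t(v)\le-\tfrac18\|\nabla v\|^2+C\rho_2^{-2}\|v\|^2\le C\rho_2^{-4}|v|_*^2 .
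\]
By the min-max principle, the second eigenvalue is at most $Ce^{-2/a}\rho_1^{-4}=o(\lambda(t))$. So $\gamma=3/4$ works.
\end{proof}

\subsection{An unstable solution of the linearized equation}
We need a higher-order estimate. Let $\partial_ty=L_ty-mAF$. Testing with $A^3y$ gives
\[
\tfrac d{dt}|y|_3^2+m|y|_5^2\lesssim t^{-6}|y|_3^2+\|F\|_{H^3}^2 .
\]
By the interpolation inequality $|y|_3\le|y|_5^{2/3}|y|_{-1}^{1/3}$ and Young's inequality,
\begin{equation}\label{eq:high}
\tfrac d{dt}\big(t^{18}|y|_3^2\big)+\tfrac m2t^{18}|y|_5^2\lesssim|y|_*^2+\|F\|_{H^3}^2 .
\end{equation}
The same test shows that an eigenfunction of $L_t$ with positive eigenvalue satisfies $|y|_3\lesssim t^{-9}|y|_*$. Estimate \eqref{eq:high} also holds for Galerkin approximations in the radial eigenfunctions of $A$. In particular, it gives solvability of the linear equation from any positive initial time, with $\partial_ty\in L^2(V)$.

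\begin{lemma}\label{lem:lin}
For small $t_0>0$, let $\Lambda(t)=\exp(-\int_t^{t_0}\lambda\,dt')$. There is a solution of $\partial_ty=L_ty$ on $(0,t_0]$ with $|y|_5\in L^2_{\rm loc}(0,t_0]$ and
\[
\Lambda\le|y|_*\le\Lambda^\gamma,\qquad|y|_3\lesssim t^{-9}\Lambda^\gamma .
\]
\end{lemma}
\begin{proof}
If $B_t(v)\ge0$, then $\|\nabla v\|^2\lesssim t^{-1}\|v\|^2$. Together with $\|v\|^2\lesssim\|\nabla v\||v|_*$, this gives $\|v\|^2\lesssim t^{-1}|v|_*^2$. By \eqref{eq:P},
\[
\Big|\int_\Omega\partial_tP\,v^2dx\Big|\lesssim t^{-13/4}|v|_*^2 .
\]
Using top eigenfunctions as test functions at nearby times, we see in the same way that $\lambda$ is locally Lipschitz with $|\lambda'|\lesssim t^{-13/4}$.

For $0<\tau<t_0$, let $y^\tau$ solve the linear equation on $[\tau,t_0]$, starting from a top eigenfunction of $L_\tau$. The function $H=B_t(y^\tau)-\gamma\lambda|y^\tau|_*^2$ is positive at $\tau$ and satisfies
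\[
H'=2|(L_t-\gamma\lambda)y^\tau|_*^2+2\gamma\lambda H+\int_\Omega\partial_tP\,(y^\tau)^2dx-\gamma\lambda'|y^\tau|_*^2 .
\]
As long as $H\ge0$, Lemma~\ref{lem:gap} bounds the right side from below by $(2c^2t^{-7/2}-Ct^{-13/4})|y^\tau|_*^2$. This is non-negative if $t_0$ is small. Hence $H>0$ on $[\tau,t_0]$, and
\[
\gamma\lambda\le\tfrac d{dt}\log|y^\tau|_*\le\lambda .
\]

Normalize so that $|y^\tau(t_0)|_*=1$. Then $\Lambda\le|y^\tau|_*\le\Lambda^\gamma$ on $[\tau,t_0]$. Integrating \eqref{eq:high} from $\tau$ gives the remaining bounds, uniformly in $\tau$. By the Aubin-Lions-Simon lemma, a subsequence converges in $V$, locally uniformly on $(0,t_0]$, as $\tau\to0$. Its limit is the required solution.
\end{proof}

\subsection{The nonlinear solutions}
\begin{proof}[Proof of Theorem~\ref{thm:non}]
Since $\lambda\ge t^{-7/4}$, the function $\Lambda$ vanishes at $t=0$ faster than any power of $t$. Fix $\gamma'$ with $1<\gamma'<2\gamma$, and let $b\in[-1,1]$. We seek $v=by+\hat v$. By \eqref{eq:pert}, we must solve
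\[
\partial_t\hat v=L_t\hat v-mAN_1,\qquad\partial_t\vartheta=-A(\vartheta+N_2).
\]
Project these equations onto the first $n$ radial mean-free eigenfunctions of $A$, with zero initial values at $t=1/n$. For the solution of the resulting ODE, set
\[
Y=|\hat v|_*^2+t^{18}|\hat v|_3^2+|\vartheta|_2^2 .
\]

We claim that $Y<\Lambda^{2\gamma'}$ on $[1/n,t_1]$, for some $t_1\in(0,t_0]$ independent of $n$ and $b$. As long as $Y\le\Lambda^{2\gamma'}$, we have $|v|_3\lesssim t^{-9}\Lambda^\gamma$, and \eqref{eq:nonl} applies if $t_1$ is small. The bound $B_t(\hat v)\le\lambda|\hat v|_*^2$, estimate \eqref{eq:high}, and the test of the second equation with $A^2\vartheta$ give
\[
Y'+|\vartheta|_3^2+\tfrac m2t^{18}|\hat v|_5^2\le(2\lambda+C)Y+Ct^{-6}|v|_3^2\big(|v|_3^2+|\vartheta|_3^2\big).
\]
For small $t_1$ we have $Ct^{-6}|v|_3^2\le1/2$ and $Ct^{-6}|v|_3^4\le C't^{-42}\Lambda^{4\gamma}\le\Lambda^{2\gamma'}$. Since $\gamma'>1$ and $\lambda(t)\to\infty$, a further reduction of $t_1$ gives
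\[
Y'+\tfrac12|\vartheta|_3^2+\tfrac m2t^{18}|\hat v|_5^2\le(2\lambda+C)\Lambda^{2\gamma'}\le2\gamma'\lambda\Lambda^{2\gamma'}=\big(\Lambda^{2\gamma'}\big)' .
\]
Integration from $1/n$ proves the claim, and with it the existence of the ODE solution up to $t_1$. It also bounds the time integrals of the dissipation terms.

By the Aubin-Lions-Simon lemma, a subsequence converges uniformly on compact subsets of $(0,t_1]\times\overline\Omega$ as $n\to\infty$. The limit $(v_b,\vartheta_b)$ solves \eqref{eq:pert} and satisfies
\[
|v_b-by|_*\le\Lambda^{\gamma'},\qquad|v_b|_3+|\vartheta_b|_2\lesssim t^{-9}\Lambda^\gamma,\qquad\vartheta_b\in L^2(0,t_1;H^3).
\]
By \eqref{eq:nonl}, both $\mu=Av_b-Pv_b+N_1+\Psi'(s_*)$ and $\kappa p=\bar\theta+\vartheta_b+N_2$ belong to $L^2(0,t_1;V)$. Moreover, $(\pf,\theta)\to(s_*,\theta_0)$ in $H^3\times L^2$ as $t\to0$. So we have a weak solution on $[0,t_1]$ with the prescribed data, and its energy is continuous at $t=0$.

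On compact subintervals of $(0,t_1]$, the functions $\pf$ and $\theta$ are bounded and have time derivatives in $L^2(V)$. The chain rule therefore gives the energy identity. If $T>t_1$, Theorem~\ref{thm:ex} continues each solution up to time $T$.

Finally, for $b\ne b'$,
\[
|v_b-v_{b'}|_*\ge|b-b'|\Lambda-2\Lambda^{\gamma'},
\]
and the right side is positive for all small $t>0$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Global existence for the Cahn-Hilliard-Biot model needs neither viscosity nor constant material parameters. Finite energy, however, does not determine the evolution, even among solutions that satisfy the energy identity on an initial interval. In two dimensions, the condition $\theta_0\in\mathcal H^\beta$ guarantees uniqueness for all material laws considered in Section~\ref{sec:cd} if and only if $\beta\ge1/2$.

In three dimensions, Theorem~\ref{thm:non} excludes uniqueness below $H^{1/2}$, but we do not know whether weak solutions with smooth data are globally unique. That question contains the corresponding one for the three-dimensional Cahn-Hilliard equation with variable mobility. We have not treated uniqueness for $\eta>0$, nor singular potentials. Our counterexample also uses a common critical point of the material laws, and it would be interesting to know whether one exists without it.

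\begin{thebibliography}{99}
\bibitem{SBNR} E.~Storvik, J.~W.~Both, J.~M.~Nordbotten, F.~A.~Radu, A Cahn-Hilliard-Biot system and its generalized gradient flow structure, Appl. Math. Lett. 126 (2022) 107799.
\bibitem{RSBR} C.~Riethm\"uller, E.~Storvik, J.~W.~Both, F.~A.~Radu, Well-posedness analysis of the Cahn-Hilliard-Biot model, arXiv:2310.18231.
\bibitem{Fritz} M.~Fritz, On the well-posedness of the Cahn-Hilliard-Biot model and its applications to tumor growth, arXiv:2310.07050.
\bibitem{AGH} H.~Abels, H.~Garcke, J.~Haselb\"ock, Existence of weak solutions to a Cahn-Hilliard-Biot system, Nonlinear Anal. Real World Appl. 81 (2025) 104194.
\bibitem{AH} H.~Abels, J.~Haselb\"ock, Local well-posedness of the Cahn-Hilliard-Biot system, preprint (2025).
\bibitem{Garcke} H.~Garcke, On Cahn-Hilliard systems with elasticity, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003) 307--331.
\bibitem{CGGG} M.~Conti, P.~Galimberti, S.~Gatti, A.~Giorgini, New results for the Cahn-Hilliard equation with non-degenerate mobility: well-posedness and longtime behavior, arXiv:2410.22234.
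\bibitem{AL} H.~W.~Alt, S.~Luckhaus, Quasilinear elliptic-parabolic differential equations, Math. Z. 183 (1983) 311--341.
\bibitem{RS} C.~Riethm\"uller, E.~Storvik, On the convergence and efficiency of splitting schemes for the Cahn-Hilliard-Biot model, arXiv:2601.22854.
\bibitem{BB} J.~W.~Barrett, J.~F.~Blowey, Finite element approximation of the Cahn-Hilliard equation with concentration dependent mobility, Math. Comp. 68 (1999) 487--517.
\bibitem{Groger} K.~Gr\"oger, $W^{1,p}$-estimates of solutions to evolution equations corresponding to nonsmooth second order elliptic differential operators, Nonlinear Anal. 18 (1992) 569--577.
\bibitem{JS} H.~Jia, V.~\v Sver\'ak, Are the incompressible 3d Navier-Stokes equations locally ill-posed in the natural energy space?, J. Funct. Anal. 268 (2015) 3734--3766.
\bibitem{ABC} D.~Albritton, E.~Bru\'e, M.~Colombo, Non-uniqueness of Leray solutions of the forced Navier-Stokes equations, Ann. of Math. 196 (2022) 415--455.
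\bibitem{MPS} J.~Mallet-Paret, G.~R.~Sell, Inertial manifolds for reaction diffusion equations in higher space dimensions, J. Amer. Math. Soc. 1 (1988) 805--866.
\bibitem{HMW} R.~Herzog, C.~Meyer, G.~Wachsmuth, Integrability of displacement and stresses in linear and nonlinear elasticity with mixed boundary conditions, J. Math. Anal. Appl. 382 (2011) 802--813.
\bibitem{deSimon} L.~de~Simon, Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine, Rend. Sem. Mat. Univ. Padova 34 (1964) 205--223.
\bibitem{PS} J.~Pr\"uss, G.~Simonett, Moving Interfaces and Quasilinear Parabolic Evolution Equations, Birkh\"auser, 2016, Chapter~3.
\end{thebibliography}

\end{document}
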